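\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{times,amssymb,mathrsfs,a4wide}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\boldsymbol{k}}
\newcommand{\bR}{\boldsymbol{R}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cI}{\mathscr{I}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cO}{\mathscr{O}}
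\newcommand{\cR}{\mathscr{R}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\coH}{\mathrm{H}}
\newcommand{\IH}{\mathrm{IH}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\rc}{\mathrm{c}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\rrd}{\mathrm{rd}}
\newcommand{\rmod}{\mathrm{mod}}
\newcommand{\sfi}{\mathsf{i}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\tY}{\widetilde Y}
\newcommand{\tpi}{\widetilde\pi}
\newcommand{\moins}{\smallsetminus}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\ess}{ess}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\re}{Re}
\let\leq\leqslant
\let\geq\geqslant

\begin{document}
\title{Quadratic relations between periods of intermediate extensions}
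\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove quadratic relations between the periods of the intermediate extension of an arbitrary meromorphic flat bundle on a compact complex space, with no assumption of goodness, normal crossings or smoothness. The cycles belong to an intersection homology in which the dimension conditions of Goresky and MacPherson bear only on the locus where a chain fails to have rapid decay. All the pairings are computed by convergent integrals or by intersection numbers on the smooth locus. Two appendices contain the local results on which the proof rests.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $X$ be a compact complex manifold of dimension $n$ and let $\cV$ be a meromorphic flat bundle on $X$ with poles along a divisor $D$. Its periods are the integrals of twisted de~Rham classes over twisted cycles in $U=X\moins D$. When the singularities are irregular, the cycles must be allowed to reach $D$ in directions along which their coefficients decay rapidly. This homology was introduced by Bloch and Esnault \cite{BE} for curves and by Hien \cite{Hien} in any dimension.

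Suppose that $D$ has normal crossings, that $\cV$ is good, and that $\cV$ carries a flat non-degenerate pairing which is symmetric ($+$) or skew-symmetric ($-$). Extending the relations of Cho--Matsumoto \cite{CM} and Majima--Matsumoto--Takayama \cite{MMT}, Fres\'an, Sabbah and Yu \cite[\S2.6]{FSY} prove that
\begin{equation}\label{eq:FSY}
\pm(-2\pi\sfi)^n\,\sB=\sP\cdot\sS^{-1}\cdot{}^t\sP .
\end{equation}
Here $\sB$, $\sP$, $\sS$ are the intersection, period and de~Rham matrices in degree $n$ of the \emph{middle cohomology}, which is the image of rapid decay cohomology in moderate cohomology.

On a curve, the first middle cohomology is the first de~Rham cohomology of the intermediate extension $\cV(!{*}D)$. The caveat in \cite[\S2.3]{FSY} leaves the relation between the two notions open in higher dimension. They are in fact far apart. In Example \ref{ex:cone}, the intermediate extension has cohomology in degree $n$, although both the rapid decay and the moderate cohomology vanish in that degree. Its periods are then out of reach of \eqref{eq:FSY}, on any good compactification of $U$.

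The purpose of this article is to prove the quadratic relations for the whole cohomology of $\cV(!{*}D)$. We allow any compact complex space $X$, any nowhere dense analytic subset $D$ containing its singularities, and any meromorphic flat bundle. In particular, every simple holonomic $\cD$-module on a compact complex manifold is covered. The \emph{essential support} $\ess\xi$ of a twisted chain $\xi$ with moderate growth is the set of points of $D$ near which $\xi$ does not have rapid decay. We call a $k$-chain \emph{allowable} if
\begin{equation}\label{eq:allow}
\dim_\RR(S\cap\ess\xi)<k-\codim_\CC S
\end{equation}
for each stratum $S$ of an adapted stratification. The same inequality, with $k=2n-p$, defines allowable $C^\infty$ forms of degree $p$. Our main result, Theorem \ref{th:main}, says that allowable chains and allowable forms both compute the cohomology of $\cV(!{*}D)$. It also says that the three pairings are given by the naive formulas
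\[
\int_\xi\omega',\qquad\int_U\omega\wedge\omega',\qquad\xi\cdot\xi'
\]
whenever the two arguments have disjoint essential supports (and, in the last formula, meet in a compact subset of $U$), which can always be arranged. The quadratic relations follow (Corollary \ref{cor:quadratic}), and those of \cite{FSY} are recovered on a subquotient. For semisimple $\cV$ on a projective variety, we obtain a relation of the shape \eqref{eq:FSY} for the period matrix in every degree $k\leq n$ (Corollary \ref{cor:selfdual}).

Let us separate what is new from what is known. For middle cohomology, goodness can be removed by the resolution of turning points of Kedlaya \cite{Ked} and Mochizuki \cite{Moc11}. Hepler and Hohl \cite{HH} have proved that the moderate and rapid decay de~Rham complexes of any holonomic module and of its dual are Verdier dual, see also \cite{Sab26}. Duality and rational structures for the de~Rham complex of $\cV(!{*}D)$, as a perverse sheaf, belong to the theory of \cite{Moc14}. Our contribution is to give cycles and forms which represent its cohomology, and to show that they compute the pairings. For regular singularities, our chains are those of Goresky and MacPherson \cite{GM}, while our forms differ from those of \cite{BHS}, which depend on tubular neighbourhoods. The combinatorial part of the proof adapts the basic sets of \cite{GM} and MacPherson's perverse skeleta (see \cite{Vyb}). The idea of reading a perverse truncation from a filtration by supports appears in the work of de~Cataldo and Migliorini \cite{dCM}.

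The result has two limits. Our chains are definable in the o-minimal structure $\RR_{\mathrm{an},\exp}$, and we do not prove that subanalytic chains suffice. Nor do we give cycles for holonomic modules other than direct sums of intermediate extensions.

\subsubsection*{Contents and organization of the article}
Section \ref{sec:statement} contains the definitions, the main theorem and its consequences. In Section \ref{sec:proof}, the theorem is deduced from a gluing property, which says that essential supports compute local cohomology. This property is established for forms and currents in Appendix \ref{app:poincare}, and transferred to chains in Appendix \ref{app:chains}.

\section{Intersection homology with growth conditions and quadratic relations}\label{sec:statement}

\subsection{Setting and notation}\label{subsec:setting}
Let $X$ be a reduced compact complex space of pure dimension $n$, and let $D$ be a nowhere dense closed analytic subset such that $U=X\moins D$ is smooth. Consider the projective modifications $\pi:Y\to X$ which are isomorphisms over $U$, with $Y$ smooth and $E=\pi^{-1}(D)$ a divisor with simple normal crossings. A \emph{meromorphic flat bundle} on $(X,D)$ is a coherent $\cO_Y(*E)$-module $\cV$ with a flat connection on such a $Y$, which we identify with its pullbacks to further such modifications. If $X$ is smooth and $D$ is a hypersurface, this is the usual notion. By the global resolution of turning points \cite{Ked}, we can choose $Y$ so that $\cV$ is good on $Y$ in the sense of \cite[\S2.6]{FSY}, and we do so. The chains and forms defined below do not depend on this choice.

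Let $\varpi:\tY\to Y$ be the real oriented blow-up of the components of $E$, let $\tpi=\pi\circ\varpi$, and let $j:U\hookrightarrow\tY$ be the inclusion. Let $\rho\leq1/2$ be the norm of the canonical section of $\cO_Y(E)$ for a smooth metric. We give $\cV|_U$ a norm by gluing the norms defined by local meromorphic frames. Other choices change the norm by at most a power of $\rho$. Let $L$ be the local system of flat sections on $U$, and let $\cV^\rrd\subset\cV^\rmod\subset j_*L$ be the subsheaves of sections with rapid decay and with moderate growth.

In a chart where $E=\{x_1\cdots x_\ell=0\}$, put $w_i=-\log x_i$ for $i\leq\ell$ and $w_i=x_i$ for $i>\ell$. Let $N=(N_0\leq N_1\leq\cdots)$ be a sequence of non-negative numbers. A $C^\infty$ form on $U$ with values in $\cV$ has \emph{order $\leq N$} on an open subset of $\tY$ if, in the coordinates $w,\overline w$, the covariant derivatives of order $a$ of its coefficients are $O(\rho^{-N_a})$ on each compact subset lying in a chart. The form is \emph{moderate} if locally it has some order. It has \emph{rapid decay} if all these derivatives are locally bounded by every power of $\rho$.

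\subsubsection*{Known results on good flat bundles}
We use the following three facts.

\smallskip\noindent
(a) Near each point of $\partial\tY$ there are a basis $e_1,\dots,e_r$ of $L$, functions $\varphi_1,\dots,\varphi_r$ and a constant $c$ such that
\begin{equation}\label{eq:frame}
\rho^{c}\max_i|a_ie^{\varphi_i}|\leq\Bigl|\sum_ia_ie_i\Bigr|\leq\rho^{-c}\max_i|a_ie^{\varphi_i}|\qquad\text{for all }a\in\CC^r .
\end{equation}
Each $\varphi_i$ is either zero or, in ramified coordinates, a unit times a monomial with non-positive exponents. This follows from the sectorial lifting of the good formal decomposition (\cite[Chap.\,20]{Moc11}, \cite[Chap.\,12]{Sab13}). We call $(e_i)$ an \emph{adapted frame}. We fix finitely many of them, with a common $c$, defined near compact sets whose interiors cover $\partial\tY$. In the chart of each frame, which we take so small that $|x_1\cdots x_\ell|\leq1/2$, we set
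\[
\tau_i=\frac{\re\varphi_i}{-\log|x_1\cdots x_\ell|}.
\]

\smallskip\noindent
(b) The complexes of forms with rapid decay and of moderate forms are resolutions of $\cV^\rrd$ and $\cV^\rmod$. The pairings $\cV^\rrd\otimes\cV^{\vee\rmod}\to j_!\CC_U$ and $\cV^\rmod\otimes\cV^{\vee\rrd}\to j_!\CC_U$ are perfect in the sense of Verdier duality (\cite{Hien}, \cite[\S2.6]{FSY}).

\smallskip\noindent
(c) The functor $\bR\varpi_*$ sends $\cV^\rrd\to\cV^\rmod$ to the natural morphism $\DR\cV(!E)\to\DR\cV$, where $\cV(!E)$ is the $\cD_Y$-module dual to $\cV^\vee$ \cite[Chap.\,3 and 5]{Moc14}.

\subsection{The intermediate extension}
Set $\cR=\bR\tpi_*\cV^\rrd$ and $\cM=\bR\tpi_*\cV^\rmod$. A prime will denote the corresponding object for $\cV^\vee$. If $X$ is embedded in a manifold, $\cV(!{*}D)$ denotes the image of $\cH^0\pi_+\cV(!E)\to\cH^0\pi_+\cV$.

\begin{lemma}\label{lem:perverse}
The complexes $\cR$ and $\cM$ are $\CC$-constructible, with $\cR[n]\in{}^p\sD^{\leq0}$ and $\cM[n]\in{}^p\sD^{\geq0}$. Let $\cI[n]$ be the image of ${}^p\cH^0(\cR[n])\to{}^p\cH^0(\cM[n])$. On any open subset of $X$ embedded in a manifold, $\cI[n]$ is the perverse de~Rham complex of $\cV(!{*}D)$, and this module has no non-zero submodule or quotient supported on $D$.
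\end{lemma}

\begin{proof}
We may assume that $X$ is embedded. The complex $\pi_+\cV$ has holonomic cohomology, is concentrated in degree $0$ away from $D$, and satisfies $\bR\Gamma_{[D]}\pi_+\cV=\pi_+\bR\Gamma_{[E]}\cV=0$. Looking at its lowest cohomology module, we see that it lives in degrees $\geq0$ and that $\cH^0$ has no submodule supported on $D$. By duality, $\pi_+\cV(!E)$ lives in degrees $\leq0$ and its $\cH^0$ has no quotient supported on $D$. We conclude by (c), since the perverse de~Rham functor is t-exact and commutes with $\pi_+$.
\end{proof}

We thus have morphisms $\cR\to\cI\to\cM$, and $\coH^\bullet(X,\cI)$ is the de~Rham cohomology of the intermediate extension. By (b) and the properness of $\tpi$, the morphisms $\cR\to\cM$ and $\cR'\to\cM'$ are transposes of each other for Verdier duality. Passing to images gives a perfect pairing between $\cI$ and $\cI'$. Its pullback to $\cR\otimes\cI'$ is induced by the pairing on $\cR\otimes\cM'$. We obtain perfect pairings
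\begin{equation}\label{eq:Q}
\sQ:\coH^p(X,\cI)\otimes\coH^{2n-p}(X,\cI')\longrightarrow\CC,
\end{equation}
normalized by means of the trace $\int_U$.

We fix an \emph{adapted stratification}, that is, a complex analytic Whitney stratification of $X$ such that $D$ is a union of strata and $\cR$, $\cM$ are constructible with respect to it. We write $\sD^{\leq}$ and $\sD^{\geq}$ for the categories of complexes $\cF$, constructible for this stratification, such that $\cF[n]$ lies in ${}^p\sD^{\leq0}$ and in ${}^p\sD^{\geq0}$ respectively. Thus $\cF\in\sD^\leq$ means that $\cH^i\cF|_S=0$ for each stratum $S$ and each $i>\codim_\CC S$.

\subsection{Allowable chains and forms}
The word \emph{definable} refers to the o-minimal structure $\RR_{\mathrm{an},\exp}$. The compact spaces $X$, $Y$, $\tY$, the maps between them and the strata are definable. We use the triangulation and triviality theorems \cite{vdD,vdDM}.

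A \emph{twisted $k$-chain} is a finite sum $\xi=\sum_a\sigma_a\otimes v_a$, where the $\sigma_a$ are disjoint oriented definable $C^1$ cells of dimension $k$ in $U$, and $v_a$ is a section of $L$ on $\sigma_a$. Chains are taken up to subdivision, and their boundaries are taken in $U$. So they are Borel--Moore chains of $U$, as in \cite[\S9.2]{KS} and \cite{SV}. Bounded definable cells have finite volume and Stokes' formula holds for them (see \cite{OS}). We can therefore regard $\xi$ as a current of degree $2n-k$, with $\int_U\xi\wedge\omega=\int_\xi\omega$. The chain is \emph{moderate} if, for some $N$, we have $|v_a|=O(\rho^{-N})$ on $\sigma_a$ for all $a$. It has \emph{rapid decay} near a point if, in some neighbourhood of that point, $|v_a|=O(\rho^N)$ on $\sigma_a$ for all $a$ and all $N$.

\begin{defi}\label{def:allow}
The \emph{perverse dimension} of a closed definable subset $Z\subset X$ is
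\[
\pdim Z=\max_{S\cap Z\neq\varnothing}\bigl(\dim_\RR(Z\cap S)+\codim_\CC S\bigr),
\]
where $S$ runs over the strata, and $\pdim\varnothing=-\infty$. Let $b$ be a moderate chain or form, of degree $p$ as a current. Its \emph{essential support} $\ess b$ is the closed set of points of $D$ near which it does not have rapid decay. We say that $b$ is \emph{allowable} if $\ess b$ lies in a closed definable set $Z\subset D$ with $\pdim Z<2n-p$.

The allowable chains with allowable boundary form a complex, whose homology we denote by $\IH_k(X,\cV)$. The allowable forms with allowable differential form a complex, whose cohomology we denote by $\IH^p_\dR(X,\cV)$.
\end{defi}

Let $\xi$ and $\xi'$ be cycles of complementary dimensions with coefficients in $\cV$ and $\cV^\vee$. If their supports meet in a compact subset of $U$, they have a usual intersection number $\xi\cdot\xi'$ in $U$. For a transversal intersection, this is the sum of the numbers $\pm\langle v_a,v'_b\rangle$ over the intersection points, the sign being that of the local intersection.

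\subsection{Quadratic relations}

\begin{thm}\label{th:main}
Let $\cV$ be any meromorphic flat bundle on $(X,D)$, and let $0\leq k\leq2n$.
\begin{enumerate}
\item\label{main1}
There are canonical isomorphisms
\[
\IH_k(X,\cV)\xrightarrow{\ \sim\ }\coH^{2n-k}(X,\cI)\xleftarrow{\ \sim\ }\IH^{2n-k}_\dR(X,\cV).
\]
In particular, these spaces have finite dimension and do not depend on the adapted stratification.
\item\label{main2}
Let $\xi$ be an allowable $k$-cycle and $\omega$ an allowable closed $(2n-k)$-form, with coefficients in $\cV$. Let $\xi'$ be an allowable $(2n-k)$-cycle and $\omega'$ an allowable closed $k$-form, with coefficients in $\cV^\vee$. In each of the expressions
\[
\sP(\xi,\omega')=\int_\xi\omega',\qquad\sQ(\omega,\omega')=\int_U\omega\wedge\omega',\qquad\sB(\xi,\xi')=\xi\cdot\xi',
\]
assume that the two arguments have disjoint essential supports. In the last one, assume also that their supports meet in a compact subset of $U$. Then the integrals converge absolutely, and each expression is the value of \eqref{eq:Q} on the classes of its arguments.
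\item\label{main3}
Any two classes have representatives which satisfy these assumptions. Hence $\sP$, $\sQ$ and $\sB$ are perfect pairings. Two homology classes even have such representatives with only finitely many common points in $U$.
\end{enumerate}
\end{thm}

The proof occupies Section \ref{sec:proof}. Choose bases of $\IH_k(X,\cV)$, $\IH_\dR^{2n-k}(X,\cV)$, $\IH_{2n-k}(X,\cV^\vee)$ and $\IH_\dR^k(X,\cV^\vee)$. We use the same letter for a pairing and for its matrix. Put $\sS=(2\pi\sfi)^{-n}\sQ$, and let $\sP'$ be the matrix of the period pairing $(\xi',\omega)\mapsto\int_{\xi'}\omega$.

\begin{cor}[Quadratic relations]\label{cor:quadratic}
In every degree $k$, we have
\[
(-1)^k(2\pi\sfi)^n\,\sB=\sP\cdot\sS^{-1}\cdot{}^t\sP'.
\]
\end{cor}

\begin{proof}
The second formula in Theorem \ref{th:main}\eqref{main2} shows that exchanging the arguments of $\sQ$ multiplies it by $(-1)^k$. Hence $\int_{\xi'}\omega=(-1)^k\sQ(\omega,\xi')$. Let $\mathsf C$ be the matrix expressing the basis of $\IH_k(X,\cV)$ in that of $\IH^{2n-k}_\dR(X,\cV)$. Then $\sP=\mathsf C\cdot\sQ$ and $\sB=(-1)^k\,\mathsf C\cdot{}^t\sP'$, and we eliminate $\mathsf C$.
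\end{proof}

Assume now that $\cV$ has a flat non-degenerate $\pm$-symmetric pairing, by which we identify $\cV^\vee$ with $\cV$. Let $k\leq n$. If $k<n$, assume also that $X$ is projective and $\cV$ is semisimple, and let $\lambda\in\coH^2(X,\QQ)$ be an ample class. By Mochizuki's hard Lefschetz theorem \cite{Moc11}, $\lambda^{n-k}:\coH^k(X,\cI)\to\coH^{2n-k}(X,\cI)$ is bijective. Choose bases $(\xi_i)$ of $\IH_{2n-k}(X,\cV)$ and $(\omega_a)$ of $\IH^k_\dR(X,\cV)$, and set
\[
\sP_k=\bigl(\sP(\lambda^{n-k}\xi_i,\omega_a)\bigr),\quad\sB_k=\bigl(\sB(\lambda^{n-k}\xi_i,\xi_j)\bigr),\quad\sS_k=(2\pi\sfi)^{-k}\bigl(\sQ(\lambda^{n-k}\omega_a,\omega_b)\bigr).
\]
Thus $\sP_k$ is a period matrix of $\IH^k_\dR(X,\cV)$.

\begin{cor}[Quadratic relations for a single period matrix]\label{cor:selfdual}
We have
\[
\pm(-2\pi\sfi)^k\,\sB_k=\sP_k\cdot\sS_k^{-1}\cdot{}^t\sP_k .
\]
For $k=n$, this holds for every compact $X$ and every $\pm$-symmetric $\cV$.
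\end{cor}

\begin{proof}
The matrix $\sQ_k=(2\pi\sfi)^k\sS_k$ is invertible and satisfies ${}^t\sQ_k=\pm(-1)^k\sQ_k$. If $\mathsf C$ expresses $(\xi_i)$ in $(\omega_a)$, then $\sP_k=\mathsf C\cdot\sQ_k$ and $\sB_k=\mathsf C\cdot\sQ_k\cdot{}^t\mathsf C$.
\end{proof}

When $X$ is smooth, periods can also be computed directly from the de~Rham complex of the $\cD_X$-module. The next statement extends to any dimension the regularization used on curves in \cite[\S3.5]{FSY}. It is proved in Section \ref{subsec:pairings}.

\begin{prop}[Computation of periods]\label{prop:periods}
Assume that $X$ is smooth and $D$ is a hypersurface. Let $\xi$ be an allowable $k$-cycle with coefficients in $\cV$, and let $\omega$ be a closed $C^\infty$ $k$-form on $X$ with values in the submodule $\cV^\vee(!{*}D)\subset\cV^\vee$. Then there is a global form $\eta$ with values in this submodule such that $\omega=\nabla\eta$ near $\ess\xi$. For such an $\eta$, the period of the class of $\omega$ on $\xi$ is the absolutely convergent integral $\int_\xi(\omega-\nabla\eta)$.
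\end{prop}

\begin{remark}[Comparison with earlier theories]
Forms with rapid decay are allowable, and allowable forms are moderate. The resulting maps $\coH^p_{\dR,\rrd}\to\IH^p_\dR\to\coH^p_{\dR,\rmod}$ are induced by $\cR\to\cI\to\cM$, and the same holds in homology. So the middle (co)homology of \cite{FSY} is a subquotient of ours, and our pairings induce the middle pairings. The quadratic relations express that the isomorphisms of Theorem \ref{th:main}\eqref{main1} respect the pairings. They pass to this subquotient, where they give \eqref{eq:FSY}.

If $\cV$ has regular singularities, every chain is moderate, and $\ess\xi$ is the intersection of $D$ with the closure of the support of $\xi$. Then \eqref{eq:allow} is the middle perversity condition of \cite{GM}.
\end{remark}

\begin{remark}[Existence of a $\kk$-structure]
Suppose that $L$ is defined over a subfield $\kk\subset\CC$ and that the adapted frames can be chosen over $\kk$. In such a frame, the growth conditions bear only on the supports of the components of a chain (Section \ref{subsec:models}). Hence the complex of moderate chains with essential support in a given set is defined over $\kk$. It follows that $\IH_k(X,\cV)$ has a basis of cycles with coefficients in $L_{\kk}$. The representatives in Theorem \ref{th:main}\eqref{main3} can then be chosen over $\kk$, so that $\sB$ has entries in $\kk$ in such bases.
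\end{remark}

\begin{example}\label{ex:cone}
Let $N$ be a $\pm$-symmetric connection on the affine line with coordinate $t$, whose slopes at infinity are all positive. Its cohomology is concentrated in degree one, and $N(!\infty)=N(*\infty)$. Assume that $d=\dim\coH^1_\dR(N)$ is not zero. For instance, $d=1$ for the Airy connection. Take $X=\PP^2$ with coordinates $(x:y:z)$, take $D=\{y=0\}$, and let $\cV$ be the pullback of $N$ by $t=x/y$. It is not good at $o=(0:0:1)$. The stratification by $U$, $D\moins\{o\}$ and $\{o\}$ is adapted.

The blow-up of $o$ is a $\PP^1$-bundle over the $t$-line. Consider the direct image in $X$ of the pullback of $N$ to this bundle. Away from $o$ it is the intermediate extension. By base change, its two $\cD$-module restrictions to $o$ are copies of $\coH^1_\dR(N)$ in degrees $-1$ and $1$. So it equals $\cV(!{*}D)$. Therefore $\IH^p_\dR(X,\cV)$ has dimension $d$ for $p=1,3$, and is zero otherwise. If $\gamma$ is a rapid decay cycle of $N$, the cone $\{t\in\gamma\}$ is an allowable $3$-cycle, with essential support contained in $\{o\}$. On the other hand, $U$ is an affine plane. The moderate cohomology of $\cV$ sits in degree $1$ and its rapid decay cohomology in degree $3$, so its middle cohomology is zero.

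Now take $\cV\boxtimes\cV$ on $\PP^2\times\PP^2$, where $n=4$. By the K\"unneth formula, the moderate cohomology sits in degree $2$ and the rapid decay cohomology in degree $6$, while $\IH^4_\dR$ has dimension $2d^2$. Here \eqref{eq:FSY} is empty, and Corollary \ref{cor:selfdual} is a relation between invertible matrices of size $2d^2$.
\end{example}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Perverse dimension}

\begin{lemma}\label{lem:vanishing}
Let $Z\subset X$ be closed and definable. If $\cF\in\sD^\leq$, then $\coH^i(Z,\cF)=0$ for $i>\pdim Z$. If $\cF\in\sD^\geq$, then $\coH^i_Z(X,\cF)=0$ for $i<2n-\pdim Z$.
\end{lemma}

\begin{proof}
For $\cF\in\sD^\leq$, the group $\coH^a_\rc(Z\cap S,\cH^b\cF)$ vanishes unless $a\leq\dim_\RR(Z\cap S)$ and $b\leq\codim_\CC S$. This gives the first assertion. The second is its Verdier dual.
\end{proof}

We shall use a standard property of open stars, denoted by $\St$.

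\begin{lemma}\label{lem:star}
Let $\Lambda$ be a full subcomplex of a finite simplicial complex, and let $\Sigma$ be a locally closed union of open simplices with $\Lambda\subset\Sigma\subset\St(\Lambda)$. If the cohomology sheaves of a bounded complex $\cF$ on $\Sigma$ are constant on the open simplices, then $\bR\Gamma(\Sigma,\cF)\simeq\bR\Gamma(\Lambda,\cF)$.
\end{lemma}

\begin{proof}
Cover both sets by the open stars of the vertices of $\Lambda$. As $\Lambda$ is full, a non-empty intersection of these stars is the star of a simplex $\sigma$ of $\Lambda$. The cohomology of $\cF$ on $\St(\sigma)\cap\Sigma$ and on $\St(\sigma)\cap\Lambda$ is the stalk of $\cF$ along $\sigma$ \cite[Prop.\,8.1.4]{KS}.
\end{proof}

We say that a closed definable set $Z\subset D$ is \emph{$k$-saturated} if $\pdim Z\leq k$ and $\coH^i(D\moins Z,\cF)=0$ for all $i\geq2n-k$ and all $\cF\in\sD^\leq$.

\begin{lemma}\label{lem:saturated}
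Every closed definable $Z\subset D$ with $\pdim Z\leq k$ is contained in a $k$-saturated set. Moreover, there are a $(k-1)$-saturated set and a $(2n-k-1)$-saturated set which are disjoint.
\end{lemma}

\begin{proof}
Let $f:D\to\RR_{\geq0}$ be a continuous definable function with zero set $Z$. For small $\varepsilon>0$, put $K=\{f\geq\varepsilon\}$ and $K_0=\{f=\varepsilon\}$. The triviality theorem identifies $\{0<f\leq\varepsilon\}$ with $K_0\times(0,\varepsilon]$, compatibly with the strata. In particular, $\dim_\RR(K_0\cap S)<\dim_\RR S$ for each stratum $S$.

Triangulate $K$ compatibly with $K_0$ and the strata. Give the barycenter of a simplex of dimension $d$ the weight $n-d/2$ if $d$ is even, and $n+(d+1)/2$ if $d$ is odd. Let $K_{\leq k}$ and $K_{>k}$ be the full subcomplexes of the barycentric subdivision spanned by the vertices of weight $\leq k$ and $>k$. Each is the complement of the open star of the other.

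Consider an open simplex of the subdivision which lies in a stratum of complex codimension $s$. Its vertices are barycenters of simplices of distinct dimensions $\leq2n-2s$. So they have distinct weights in $[s,2n-s]$. If the simplex lies in $K_0$, these dimensions are $<2n-2s$ and the weights lie in $[s+1,2n-s]$. Counting vertices gives
\[
\pdim K_{\leq k}\leq k,\qquad\pdim(K_{\leq k}\cap K_0)\leq k-1,\qquad\pdim K_{>k}\leq2n-k-1 .
\]
Hence the closed set
\[
Z_1=Z\cup K_{\leq k}\cup\bigl((K_{\leq k}\cap K_0)\times(0,\varepsilon]\bigr)
\]
has perverse dimension $\leq k$. Its complement in $D$ retracts onto $K\moins K_{\leq k}=\St(K_{>k})$ along intervals contained in strata. By Lemma \ref{lem:star}, $\coH^i(D\moins Z_1,\cF)=\coH^i(K_{>k},\cF)$, and this vanishes for $i\geq2n-k$ by Lemma \ref{lem:vanishing}.

For the second assertion, take $K=D$ and $K_0=\varnothing$. The same two lemmas show that the sets $K_{\leq k-1}$ and $K_{>k}$ have the required properties.
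\end{proof}

\subsection{Models and the gluing property}\label{subsec:models}
A \emph{model} of $\cV$ is a pair $R\subset M$ of complexes of soft sheaves on $\tY$ which are resolutions of $\cV^\rrd\subset\cV^\rmod$, which coincide on $U$, and whose sections are $L$-valued currents on open subsets of $U$. We keep the same names for their direct images by $\tpi$, which are soft and represent $\cR\to\cM$. For $b\in\Gamma(X,M)$, let $\ess b\subset D$ be the support of its image in $M/R$. Allowable sections are defined as in Definition \ref{def:allow}.

For a closed definable set $Z\subset D$, put $\Omega=X\moins Z$ and let $M_Z$ be the complex of global sections with essential support in $Z$. The model has the \emph{gluing property} if, for all such $Z$, the square
\begin{equation}\label{eq:square}
\begin{array}{ccc}
M_Z&\longrightarrow&\Gamma(\Omega,R)\\
\downarrow&&\downarrow\\
\Gamma(X,M)&\longrightarrow&\Gamma(\Omega,M)
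\end{array}
\end{equation}
is homotopy cartesian. This is not formal, because sections over $\Omega$ satisfy no growth condition near $Z$.

Besides forms and chains, we need two auxiliary models in which only supports are constrained. An $L$-valued current $T$ has \emph{support of order $\leq N$} if, locally on $\tY$, it is a finite sum $\sum T_a\otimes v_a$, where $v_a$ is flat and $|v_a|=O(\rho^{-N})$ on $\supp T_a$. It has \emph{moderate support} if locally this holds for some $N$. It has \emph{rapid decay support} if locally one such decomposition works for all real $N$.

Write $T=\sum T_i\otimes e_i$ in an adapted frame, and let $N\geq0$. By \eqref{eq:frame}, if $T$ has support of order $\leq N$, then $\tau_i\leq N+c+1$ on $\supp T_i$ near $\partial\tY$. Conversely, the inequalities $\tau_i\leq N$ on $\supp T_i$ imply that $T$ has support of order $\leq N+c$. Similarly, $T$ has rapid decay support if and only if each $\tau_i$ tends to $-\infty$ along $\supp T_i$ at every boundary point. For a twisted chain, these two notions are moderate growth and rapid decay as defined earlier.

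\begin{prop}\label{prop:models}
The following pairs are models of $\cV$:
\begin{enumerate}
\item[(i)] forms with rapid decay and moderate forms;
\item[(ii)] currents with rapid decay support and with moderate support;
\item[(iii)] the $C^\infty$ forms in \textup{(ii)};
\item[(iv)] twisted chains with rapid decay and moderate twisted chains.
\end{enumerate}
The models \textup{(i)}, \textup{(ii)} and \textup{(iv)} have the gluing property.
\end{prop}

Cases (i)--(iii) are proved in Appendix \ref{app:poincare}, and case (iv) in Appendix \ref{app:chains}.

\subsection{The class of an allowable cocycle}

\begin{prop}\label{prop:class}
Let $R\subset M$ be a model and put $p=2n-k$. Let $b$ be a cocycle of degree $p$ in $M_Z$, where $\pdim Z<k$.
\begin{enumerate}
\item\label{class1}
There is a unique class $\cl(b)\in\coH^p(X,\cI)$ whose restriction to $\Omega=X\moins Z$ is the image of $[b]\in\coH^p(\Omega,\cR)$. It does not depend on $Z$, and its image in $\coH^p(X,\cM)$ is $[b]$.
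\item\label{class2}
If $b$ vanishes near a closed set $Z_0$ disjoint from $Z$, there is a class in $\coH^p_\rc(X\moins Z_0,\cI)$ which maps both to $\cl(b)$ and to $[b]\in\coH^p_\rc(X\moins Z_0,\cM)$.
\item\label{class3}
If the model has the gluing property, $\cl$ identifies $\coH^p(X,\cI)$ with the quotient of the space of allowable $p$-cocycles by those which are differentials of allowable sections. Every class has a representative with essential support in any given $(k-1)$-saturated set.
\end{enumerate}
\end{prop}

\begin{proof}
Define $\cK$ and $\cC$ by the distinguished triangles $\cK\to\cR\to\cI$ and $\cI\to\cM\to\cC$. They are supported on $D$. By Lemma \ref{lem:perverse}, $\cK\in\sD^\leq$ and $\cC\in\sD^\geq$.

Choose an injective resolution $M\to J$ on $X$, a bounded below injective complex $I$ representing $\cI$, and morphisms $R\to I\to J$ representing $\cR\to\cI\to\cM$. After adding a contractible injective complex to $I$, we may assume that $I\to J$ is split surjective in each degree. We can then correct $R\to I$ by a homotopy so that $R\to I\to J$ equals $R\to M\to J$. For any closed definable $Z\subset D$, put
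\[
F_Z=\Gamma(X,J)\times_{\Gamma(\Omega,J)}\Gamma(\Omega,I).
\]
As $J$ is flabby, this is also the homotopy fibre product. There are morphisms
\[
M_Z\xrightarrow{\ \alpha\ }F_Z\xleftarrow{\ \beta\ }\Gamma(X,I),
\]
which are compatible with enlarging $Z$. The cone of $\beta$ is $\bR\Gamma_Z(X,\cC)$. By Lemma \ref{lem:vanishing}, $\coH^p(\beta)$ is injective if $\pdim Z\leq k$ and bijective if $\pdim Z<k$.

Define $\cl(b)=\beta^{-1}\alpha[b]$. This class has the properties stated in \eqref{class1}. It is unique because $\coH^p_Z(X,\cI)=0$. For \eqref{class2}, repeat the construction with the subcomplexes of sections which vanish near $Z_0$. Since $Z_0\cap Z=\varnothing$, the cone of $\beta$ is unchanged.

Under the gluing property, the cone of $\alpha$ is that of $\Gamma(\Omega,R)\to\Gamma(\Omega,I)$. So there is an exact sequence
\[
\coH^p(\Omega,\cK)\longrightarrow\coH^p(M_Z)\xrightarrow{\ \alpha\ }\coH^p(F_Z)\longrightarrow\coH^{p+1}(\Omega,\cK).
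\]
If $Z$ is $(k-1)$-saturated, the last term vanishes, and $\cl$ maps $\coH^p(M_Z)$ onto $\coH^p(X,\cI)$. Such sets exist by Lemma \ref{lem:saturated}.

Finally, let $b$ be an allowable cocycle. It is the differential of an allowable section if and only if it is a coboundary in $M_{Z_1}$ for some $Z_1\supset Z$ with $\pdim Z_1\leq k$. By Lemma \ref{lem:saturated}, we may restrict to $k$-saturated sets $Z_1$. For these, both $\coH^p(\alpha)$ and $\coH^p(\beta)$ are injective, and $\alpha[b]=\beta\cl(b)$. The condition is thus equivalent to $\cl(b)=0$.
\end{proof}

Applied to the models (i) and (iv), this proves Theorem \ref{th:main}\eqref{main1}. By the characterization in \eqref{class1}, the map $\cl$ is compatible with the inclusions of (iii) and (iv) in (ii).

\subsection{Computation of the pairings}\label{subsec:pairings}
Let $\cT$ be the complex of currents on $\tY$ which is dual to the complex of forms smooth up to the boundary. It is a fine resolution of $j_!\CC_U$, whose trace is evaluation on the function $1$. Take a model $R\subset M$ of $\cV$ and a model $R'\subset M'$ of $\cV^\vee$, whose types are (i) and (i), or (iv) and (i), or (iv) and (iii). We claim that the product on $U$ extends to morphisms of complexes
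\begin{equation}\label{eq:product}
R\otimes M'\longrightarrow\cT,\qquad M\otimes R'\longrightarrow\cT .
\end{equation}
In the first case, the product is a form with rapid decay. In the second, we integrate over cells of finite volume a form which is $O(\rho^N)$ on these cells for all $N$. Cutting off at $\rho=\varepsilon$ and letting $\varepsilon$ tend to $0$ shows that Stokes' formula has no term at the boundary. In the third case, the product vanishes near $\partial\tY$. Indeed, a constant $\langle v,v'\rangle$ is zero if there is a sequence tending to $\partial\tY$ along which one of $v,v'$ has rapid decay and the other has moderate growth.

The morphisms \eqref{eq:product} represent the pairings of Section \ref{subsec:setting}(b). The reason is that their sources and target are resolutions of sheaves, and a morphism of sheaves into $j_!\CC_U$ is determined by its restriction to $U$.

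\begin{prop}\label{prop:pairing}
Let $b\in\Gamma(X,M)$ and $b'\in\Gamma(X,M')$ be allowable cocycles of degrees $2n-k$ and $k$, with disjoint essential supports. Then $\int_Ub\wedge b'$ converges absolutely and equals $\sQ(\cl b,\cl b')$.
\end{prop}

\begin{proof}
Convergence is clear, since near each point one of the factors is a section of $R$ or of $R'$. Let $Z\supset\ess b$ and $Z'\supset\ess b'$ be as in Definition \ref{def:allow}. After intersecting them with disjoint compact definable neighbourhoods of the essential supports, we may assume that they are disjoint. Near $Z$, the cocycle $b'$ is a section of $R'$. Since $\pdim Z<k$, Lemma \ref{lem:vanishing} gives $\coH^k(Z,\cR')=0$. As $R'$ is soft, there is thus $\eta\in\Gamma(X,R')$ with $b'=\rd\eta$ near $Z$. Replacing $b'$ by $b'-\rd\eta$ does not change $\cl b'$. By \eqref{eq:product}, it does not change the integral either. So we may assume that $b'$ vanishes near $Z$.

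Put $\Omega=X\moins Z$. Proposition \ref{prop:class}\eqref{class2} gives $e\in\coH^k_\rc(\Omega,\cI')$ which maps to $\cl b'$ and to $[b']\in\coH^k_\rc(\Omega,\cM')$. Then $\sQ(\cl b,\cl b')$ is the pairing of $e$ with $(\cl b)|_\Omega$. The latter class comes from $[b]\in\coH^{2n-k}(\Omega,\cR)$. The pairing on $\cR\otimes\cI'$ factors through $\cR\otimes\cM'$, so we obtain the value of
\[
\coH^{2n-k}(\Omega,\cR)\otimes\coH^k_\rc(\Omega,\cM')\longrightarrow\CC
\]
on $[b]\otimes[b']$. By \eqref{eq:product}, this value is $\int_Ub\wedge b'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:periods}]
The $C^\infty$ forms with values in $\cV^\vee(!{*}D)$ are a fine resolution of $\cI'$, and their map to moderate forms represents $\cI'\to\cM'$. Let $Z\supset\ess\xi$ be as in Definition \ref{def:allow}. Since $\coH^k(Z,\cI')=0$, a form $\eta$ exists. Given any such $\eta$, we can shrink $Z$ so that $\omega-\nabla\eta$ vanishes near $Z$. This form then defines a class $e\in\coH^k_\rc(X\moins Z,\cI')$, to which the last paragraph of the previous proof applies.
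\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th:main}]
Proposition \ref{prop:pairing} gives the first two formulas in \eqref{main2}. Representatives with disjoint essential supports exist by Lemma \ref{lem:saturated} and Proposition \ref{prop:class}\eqref{class3}. It remains to treat intersection numbers.

Embed $Y$ real analytically in some $\RR^m$. Call a displacement of the points of $U$ \emph{small} if it is negligible compared with the distance to $E$ as one approaches $E$, and if it changes each of the finitely many functions $\tau_i$ by at most $1$. Every displacement bounded by a suitable positive continuous definable function on $U$ is small. Move a current by a small displacement, transporting its coefficients. By the description in adapted frames, moderate support is preserved and the essential support does not increase.

Apply the regularization operators of de~Rham \cite[\S15, Th.\,12]{dR} to $\xi'$, with parameters so small that all displacements are small. They give $\xi'=\theta+\rd T$, where $\theta$ is a closed $C^\infty$ form. Both $\theta$ and $T$ have moderate support, and their essential supports lie in $\ess\xi'$. Hence $\cl\theta=\cl\xi'$. By Proposition \ref{prop:pairing} for the models (iv) and (iii), we have $\sQ(\cl\xi,\cl\xi')=\int_\xi\theta$. The supports of $\theta$ and $T$ can be taken so close to that of $\xi'$ that they still meet the support of $\xi$ in a compact subset of $U$. Then $\int_\xi\theta$ is the intersection number $\xi\cdot\xi'$ \cite[\S20]{dR}. This completes \eqref{main2}.

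For the last assertion of \eqref{main3}, let $r$ be an analytic retraction of a tubular neighbourhood onto $Y$. For $a$ in the unit ball of $\RR^m$, put $h_a(y)=r(y+\varepsilon(y)a)$, where $\varepsilon$ is a positive continuous definable function on $U$ such that these displacements are small. The cycle $h_{a*}\xi'$ is moderate, and its essential support lies in $\ess\xi'$. So does that of the chain swept out by the homotopy $h_{ta}$, hence the class is unchanged. For each $y$, the map $a\mapsto h_a(y)$ is a submersion. Therefore the set of pairs $(y,a)$ with $y\in\supp\xi'$ and $h_a(y)\in\supp\xi$ has dimension at most $m$. For generic $a$ its fibre is finite, and $h_{a*}\xi'$ meets $\xi$ in finitely many points.
\end{proof}

\appendix
\section{Poincar\'e lemmas with uniform order}\label{app:poincare}
In this appendix, $R\subset M$ is one of the pairs (i)--(iii) of Proposition \ref{prop:models}. In case (i), $M_N$ denotes the complex of forms $\omega$ such that $\omega$ and $\nabla\omega$ have order $\leq N$. In the other cases, it denotes the complex of sections with support of order $\leq N$, where $N\geq0$. These are complexes of fine sheaves containing $R$. They form a directed family with union $M$, and every global section of $M$ lies in some $M_N$, by compactness.

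\subsection{Normal coordinates}
Fix $q\in\partial\tY$, one of the adapted frames near $q$, and one of its exponents $\varphi=\varphi_i$. Let $\ell$ be the number of components of $E$ through $\varpi(q)$. Write $w_a=u_a+\sfi\theta_a$ for $a\leq\ell$, and put $|u|=\sum u_a$, so that $\rho$ is comparable to $e^{-|u|}$. If $\varphi$ is bounded near $q$, we put $m=0$. Otherwise, we renumber the coordinates and absorb the unit into $w_1$, which gives
\[
\varphi=e^{m\cdot w},\qquad\re\varphi=\gamma\,e^{m\cdot u},\qquad\gamma=\cos(m\cdot\theta),
\]
with $m\in\QQ_{\geq0}^\ell$ and $m_1>0$. This change of coordinates has bounded derivatives of all orders, as does its inverse, so it does not affect the order of forms.

The point $q$ has a basis of neighbourhoods whose traces on $U$ are \emph{boxes} $W=\{u_a>u_0\}\times\Theta$. Here $u_0$ is large, and $\Theta$ is a product of small intervals in real affine coordinates, one of which is $m\cdot\theta$ if $m\neq0$. On a small box, either $|\gamma|$ is bounded below by a positive constant, or $\gamma(q)=0$ and $\gamma$ is a monotone function of this coordinate.

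We say that $\varphi$ is \emph{of the first kind} at $q$ if $m=0$ or $\gamma(q)<0$, and \emph{of the second kind} otherwise. The section $e_i$ has moderate growth near $q$ exactly in the first case, and then $|e_i|=O(\rho^{-c})$. Thus $\cH^0M_N=\cV^\rmod$ for all large $N$.

\subsection{Poincar\'e lemmas}

\begin{lemma}\label{lem:uniform}
There is a constant $c'$ such that $M_N\to M_{N+c'}$ induces zero on the cohomology sheaves of positive degree, for every $N$.
\end{lemma}

\begin{proof}
The assertion is clear on $U$, so we consider the stalk at $q$. Passing to the components in an adapted frame and back increases the order by a constant independent of $q$, by \eqref{eq:frame}. We are reduced to a single exponent $\varphi$.

\subsubsection*{Case \textup{(i)}}
Put $\mu=e^{-\re\varphi}$. We are given a closed scalar form $\omega$ of positive degree on a box, whose derivatives of order $a$ are $O(\mu\rho^{-N_a})$. We construct on a smaller box a primitive with the same estimates for $N+1$.

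Suppose that $\varphi$ is of the first kind. Contract the variable $u$ linearly onto a corner $u^0$ of a smaller box, keeping the other coordinates fixed. Along this homotopy, $\mu$ and $\rho^{-1}$ decrease up to bounded factors. So the homotopy operator loses only a factor $1+|u|=O(\rho^{-1})$. It leaves the pullback of the closed form $\omega|_{u=u^0}$. This form has a primitive with bounded derivatives, which is enough since $\mu$ is bounded below.

Suppose that $\gamma(q)>0$. Let $g_t$ be the translation $u_1\mapsto u_1+t$. Then
\[
\eta=-\int_0^\infty\iota_{\partial/\partial u_1}\,g_t^*\omega\;\rd t
\]
is a primitive of $\omega$, with no loss of order. Indeed, if $\gamma\geq\gamma_0>0$ on the box, then $g_t^*(\mu\rho^{-N_a})$ is bounded by a constant times $\mu\rho^{-N_a}\exp\bigl(N_at-\gamma_0(e^{m_1t}-1)\bigr)$, which is integrable in $t$.

Suppose that $\gamma(q)=0$. Choose a value of the coordinate $m\cdot\theta$ in the box at which $\gamma$ equals some $\gamma_0>0$, and restrict to the part of the box where $\gamma<\gamma_0$. Contract this coordinate onto the chosen value. Along this homotopy $\mu$ decreases, so there is no loss. The remaining closed form satisfies the estimates with $\exp(-\gamma_0e^{m\cdot u})\leq\mu$ in place of $\mu$. The previous integral provides its primitive.

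\subsubsection*{Cases \textup{(ii)} and \textup{(iii)}}
For $N\geq1$, put $O_N=\{\re\varphi>N|u|\}\subset W$. The closed subsets of $W$ contained in $\{\re\varphi<N|u|\}$ form a paracompactifying family. Currents, or $C^\infty$ forms, with supports in this family therefore compute the cohomology of $W$ with the same supports. As $N$ varies, these families are interlaced with the families of closed subsets of $W\moins O_N$. Hence it suffices to prove that $\coH^i(W,O_N)=0$ for $i>0$ and small boxes $W$.

If $\varphi$ is of the first kind, $O_N$ is empty. Otherwise, $O_N$ lies in the non-empty convex set $W^+=\{\gamma>0\}$. The translations $g_t$, for $t\geq0$, preserve $O_N$ as soon as $m_1|u|\geq1$ on $W$. They also move each compact subset of $W^+$ into $O_N$. So $O_N$ is contractible.
\end{proof}

It follows that $M$ is a resolution of $\cV^\rmod$. For the pair (i), $R$ is a resolution of $\cV^\rrd$ by Section \ref{subsec:setting}(b). The next lemma handles the other two pairs.

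\begin{lemma}
In cases \textup{(ii)} and \textup{(iii)}, $R$ is a resolution of $\cV^\rrd$.
\end{lemma}

\begin{proof}
It is clear that $\cH^0R=\cV^\rrd$. For positive degrees, we again reduce to one exponent $\varphi$ at $q$. Consider a closed set along which $\tau_i$ tends to $-\infty$ at every boundary point. Near $q$ it is contained in $\{\re\varphi<-h(|u|)\}$, for some continuous increasing function $h$ with $h(t)/t\to\infty$ and $h(t)\leq t^2$. Conversely, $\tau_i$ tends to $-\infty$ along each such set. As in the previous proof, it suffices to show that $O_h=\{\re\varphi>-h(|u|)\}\subset W$ is empty or contractible for small boxes $W$.

If $m=0$, then $O_h=W$. If $\gamma(q)\geq0$, then $O_h$ contains $W^+$, and it deforms into $W^+$ when we move $m\cdot\theta$ in the direction of increasing $\gamma$. If $\gamma(q)<0$ and some $m_a$ is zero, the translations in $u_a$ preserve $O_h$ and move each compact subset of $W$ into it. If $\gamma(q)<0$ and all $m_a$ are positive, $O_h$ is empty.
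\end{proof}

\subsection{The gluing property}

\begin{lemma}\label{lem:cutoff}
In cases \textup{(i)} and \textup{(ii)}, let $Z\subset D$ be closed and put $\Omega=X\moins Z$. Inside $\Gamma(\Omega,M)$ we have
\[
\Gamma(X,M)+\Gamma(\Omega,R)=\bigcup_N\Gamma(\Omega,M_N).
\]
\end{lemma}

\begin{proof}
The inclusion from left to right is clear. The converse is a variant of Borel's summation argument. Let $b\in\Gamma(\Omega,M_N)$. Choose a locally finite smooth partition of unity $(\psi_\nu)_{\nu\geq1}$ on $\tpi^{-1}(\Omega)$, with compact supports. Let $\chi$ be a smooth function on $\RR_{\geq0}$ which equals $1$ near $0$ and vanishes on $[1,\infty)$. For positive numbers $\varepsilon_\nu$, put
\[
b_1=\sum_\nu\chi(\rho/\varepsilon_\nu)\,\psi_\nu\,b .
\]
Then $b-b_1$ vanishes near $\partial\tY\cap\tpi^{-1}(\Omega)$, so it lies in $\Gamma(\Omega,R)$. We choose the $\varepsilon_\nu$ so that $b_1$ is moderate on all of $\tY$.

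In case (i), the derivatives of $\chi(\rho/\varepsilon)$ in the coordinates $w,\overline w$ are bounded uniformly in $\varepsilon$. So in a fixed finite atlas, the derivatives of order $a$ of the $\nu$-th term are bounded by
\[
C_{\nu,a}\,\varepsilon_\nu\,\rho^{-N_a-1},
\]
where $C_{\nu,a}$ does not depend on $\varepsilon_\nu$. Choose $\varepsilon_\nu$ with $C_{\nu,a}\varepsilon_\nu\leq2^{-\nu}$ for all $a\leq\nu$. Then $b_1$ has order $\leq N+1$ on $\tY$.

In case (ii), choose $\varepsilon_\nu$ so small that, in each of our finitely many frames, the $i$-th component of the $\nu$-th term is supported in $\{\tau_i\leq N+c+1\}$. The same is then true of $b_1$.
\end{proof}

We can now prove that \eqref{eq:square} is homotopy cartesian in cases (i) and (ii). By Lemma \ref{lem:cutoff}, the sequence
\[
0\longrightarrow M_Z\longrightarrow\Gamma(X,M)\oplus\Gamma(\Omega,R)\longrightarrow\varinjlim_N\Gamma(\Omega,M_N)\longrightarrow0
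\]
is exact. The complex $\Gamma(\Omega,M_N)$ computes the hypercohomology of $M_N$ on $\tpi^{-1}(\Omega)$. Take the limit over $N$ of the spectral sequences $E_2^{a,b}=\coH^a(\tpi^{-1}(\Omega),\cH^bM_N)$. By Lemma \ref{lem:uniform}, only the row $b=0$ survives, and it is the cohomology of $\cV^\rmod$. Hence $\varinjlim_N\Gamma(\Omega,M_N)\to\Gamma(\Omega,M)$ is a quasi-isomorphism, as required.

\section{Definable chains}\label{app:chains}
We deduce case (iv) of Proposition \ref{prop:models} from case (ii).

\begin{lemma}\label{lem:taut}
Let $W'$ be a bounded locally compact definable set and $G\subset W'$ a closed definable subset, such that $W=W'\moins G$ is an oriented definable $C^\infty$ manifold. Let $\Psi$ be the family of subsets of $W$ which are closed in $W'$. Then the inclusion of the definable chains of $W$ with support in $\Psi$ into the currents with support in $\Psi$ is a quasi-isomorphism.
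\end{lemma}

\begin{proof}
The family $\Psi$ is paracompactifying. So the currents compute $\varinjlim_O\coH^\bullet(W,O\cap W)$, where $O$ runs over the open neighbourhoods of $G$ in $W'$. The definable chains supported in a closed definable set compute its Borel--Moore homology. So the chains compute the same limit, taken over definable $O$ only.

Let $\cF$ be the derived direct image of $\CC_W$ in $W'$, so that $\coH^\bullet(O\cap W)=\coH^\bullet(O,\cF)$. The limit of these groups over all $O$ is $\coH^\bullet(G,\cF)$. It thus suffices to find, inside each definable $O$, a definable neighbourhood $O'$ of $G$ with $\coH^\bullet(O',\cF)\simeq\coH^\bullet(G,\cF)$.

Triangulate the closure of $W'$ compatibly with $W'$, $G$ and $O$. Let $\Lambda$ be the full subcomplex of the barycentric subdivision spanned by the barycenters which lie in $G$. Put $O'=\St(\Lambda)\cap W'$. Then $\Lambda\subset G\subset O'$. A point of $O'$ lies in an open simplex of the original triangulation which is contained in $W'$ and has an open face in $G$. Such a simplex meets $O$, hence lies in $O$. So $O'\subset O$. By Lemma \ref{lem:star}, the cohomology of $\cF$ on both $O'$ and $G$ is $\coH^\bullet(\Lambda,\cF)$.
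\end{proof}

Let $\widetilde Z\subset\partial\tY$ be closed and definable. Consider the complex of sheaves on $\tY$ of moderate chains which have rapid decay outside $\widetilde Z$. It is contained in the complex of currents with moderate support which have rapid decay support outside $\widetilde Z$. The terms of both are soft, since chains can be cut by definable sets and currents by smooth functions.

\begin{lemma}
This inclusion is a quasi-isomorphism.
\end{lemma}

\begin{proof}
The assertion is local, and is standard on $U$. Near a point of $\partial\tY$, an adapted frame splits both complexes into summands defined by conditions on supports. Consider the summand attached to $\tau=\tau_i$. This function is definable, and this is where the logarithm is needed.

Let $W_0$ be a small definable open neighbourhood of the point in $\tY$, and put $W=W_0\cap U$. Identify $W$ with the graph of $\tau$, and let $\widehat W$ be its closure in $W_0\times[-\infty,+\infty]$. For $N\geq0$, put
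\[
G_N=\bigl\{(q,t)\in\widehat W\moins W\ :\ t>N,\text{ or }t>-\infty\text{ and }q\notin\widetilde Z\bigr\}.
\]
Then $W'=W\cup G_N$ is open in $\widehat W$, and $G_N$ is closed in $W'$. A closed subset of $W$ stays closed in $W'$ if and only if, along it, $\limsup\tau\leq N$ at every boundary point and $\tau\to-\infty$ at every boundary point outside $\widetilde Z$. The two stalks are therefore the limits, over $W_0$ and $N$, of the two complexes in Lemma \ref{lem:taut}.
\end{proof}

Taking $\widetilde Z=\varnothing$ and $\widetilde Z=\partial\tY$ shows that (iv) is a model. Taking $\widetilde Z=\tpi^{-1}(Z)$ and passing to global sections shows that the complexes $M_Z$ for (iv) and for (ii) are quasi-isomorphic. So the inclusion of (iv) in (ii) is a quasi-isomorphism at each corner of \eqref{eq:square}, and (iv) has the gluing property. This completes the proof of Proposition \ref{prop:models}.

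\end{document}
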